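\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\zL}{\zeta_{\mathcal{L}}}
\newcommand{\zT}{\zeta_{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Pointwise tube formulas via Cauchy's theorem]
{Pointwise tube formulas for fractal sprays\\ via Cauchy's theorem}
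\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus, Pearse and Winter expressed the inner parallel volume of a fractal
spray with an arbitrary generator as a sum of residues of its tubular zeta
function. We give a short proof of their theorem in full generality, both with
and without error term. It uses no inversion formula and no interchange of a sum
with an integral. The volume is read off from the residues of the finitely many
large tiles, and the remaining tiles are handled by one contour argument on two
semicircles, of the kind used by Newman for the prime number theorem.
\end{abstract}

\keywords{Tube formula, fractal spray, fractal string, complex dimensions,
tubular zeta function, self-similar tiling.}
\subjclass[2020]{Primary: 28A80. Secondary: 11M41, 28A75, 30E20.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

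Our aim is a short proof of the pointwise tube formula for fractal sprays in
$\bR^d$, which is the main theorem of Lapidus, Pearse and Winter
\cite[Theorem~4.1]{LPW}. We begin with the objects it concerns.

\begin{defn}[Fractal strings and sprays]
A \emph{fractal string} is a nonincreasing sequence $\sL=\{\ell_j\}_{j\ge1}$ of
positive numbers with limit zero. Let $G\subseteq\bR^d$ be nonempty, bounded and
open. A \emph{fractal spray} with \emph{generator} $G$, scaled by $\sL$, is a
family $\sT=\{G^j\}_{j\ge1}$ of pairwise disjoint sets, called \emph{tiles},
where $G^j$ is the image of $G$ under a similarity of ratio $\ell_j$.
\end{defn}

Write $\lambda_d$ for Lebesgue measure. For $\eps>0$, the \emph{inner parallel
volumes} of a bounded open set $U$ and of the spray $\sT$ are
\[
  V(U,\eps):=\lambda_d\{x\in U:\dist(x,U^c)\le\eps\},
  \qquad
  V(\sT,\eps):=\sum_{j\ge1}V(G^j,\eps).
\]
A spray with finitely many generators is treated by adding the formulas for the
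individual generators, so we consider only one.

The tube formula, stated precisely in Theorem~\ref{thm:main}, has the form
\[
  V(\sT,\eps)=\sum_{\omega}\res\bigl(\zT(\eps,s);\omega\bigr)
  +\sum_{j\ge1}\lambda_d(G^j)+\sR(\eps).
\]
Here $\zT$ is the tubular zeta function, a series with one term for each tile,
and $\omega$ runs over its poles in a suitable region. The error term $\sR$ is
small under one growth hypothesis and is absent under another.

The idea of our proof is as follows. Fix $\eps$, and call a tile \emph{large} if
its inradius exceeds $\eps$ and \emph{small} otherwise. There are finitely many
large tiles, and the residues of their terms already add up to
$V(\sT,\eps)-\sum_j\lambda_d(G^j)$. So the volume need not be recovered from any
transform. One only has to see that the residues coming from the small tiles add
up to $-\sR(\eps)$. The terms of the small tiles have a sum that is
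$O(|s|^{-2})$ for $\Re s\ge d$, and the residue theorem does the rest.

\subsection{Tube formulas and inversion formulas}

Pointwise tube formulas in terms of complex dimensions were obtained for $d=1$ by
Lapidus and van Frankenhuijsen \cite[Theorem~8.7]{LvF}. Lapidus and Pearse
\cite{LP} gave a distributional version for sprays in $\bR^d$, under restrictions
on the generator. The proof of the general pointwise theorem in
\cite[Section~7.1]{LPW} divides both the volume and the zeta function into a
head and a tail, and then expresses the tail volume through Perron's integral for
the Heaviside function.

The other approaches known to us rest on Mellin inversion. Deniz, Ko\c{c}ak,
\"Ozdemir and \"Ureyen \cite{DKOU1} treat self-similar tilings whose generator
has a polynomial tube formula for small $\eps$. In \cite{DKOU2} they give a very
short derivation from a functional equation, for self-similar sprays with a
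monophase generator. Both papers assume that the similarity dimension exceeds
$d-1$. Lapidus, Radunovi\'c and \v{Z}ubrini\'c \cite{LRZ} prove tube formulas for
relative fractal drums, under growth conditions on the zeta function of the whole
drum rather than on that of the string alone.

We borrow instead a device from Newman's proof of the prime number theorem
\cite{New,Zag}: the remainder of a Dirichlet series is estimated on the right
half of a large circle, and the partial sum on the left half.
Section~\ref{sec:relation} says which other ingredients come from earlier work.

\subsection{Outline}

Sections~\ref{sec:steiner} and~\ref{sec:zeta} recall the definitions.
Section~\ref{sec:formula} states the tube formula, and
Section~\ref{sec:selfsim} applies it to self-similar tilings. The proof of the
tube formula is in Section~\ref{sec:proof}; no result of \cite{LPW} or \cite{LvF}
is assumed. Section~\ref{sec:conclusion} compares it with the earlier proofs.

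\section{Steiner-like formulas for generators}\label{sec:steiner}

Let $g$ be the inradius of $G$. Then
\begin{equation}\label{eq:scaling}
  V(G^j,\eps)=\ell_j^d\,V(G,\eps/\ell_j),
  \qquad\text{and}\qquad
  V(G,\eps)=\lambda_d(G)\quad\text{for }\eps\ge g.
\end{equation}

\begin{defn}
A \emph{Steiner-like representation} for $G$ is a choice of real functions
$\kappa_0(G,\cdot),\dots,\kappa_d(G,\cdot)$ on $(0,g]$ such that
\begin{equation}\label{eq:steiner}
  V(G,\eps)=\sum_{k=0}^d\kappa_k(G,\eps)\,\eps^{d-k},\qquad 0<\eps\le g.
\end{equation}
We put $\kappa_k(G):=\kappa_k(G,g)$, and $\kappa_k(G,\eps):=\kappa_k(G)$ for
$\eps>g$. If the chosen functions are constant, $G$ is called \emph{monophase}.
\end{defn}

Every $G$ has such representations. The local boundedness of the coefficients
required in \cite{LPW} will not be needed.

Taking $\eps=g$ in \eqref{eq:steiner} gives
$\lambda_d(G)=\sum_k g^{d-k}\kappa_k(G)$. Therefore
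\begin{equation}\label{eq:P}
  P(s):=\sum_{k=0}^d\frac{g^{d-k}\kappa_k(G)}{s-k}-\frac{\lambda_d(G)}{s-d}
  =\sum_{k=0}^{d-1}\frac{(d-k)\,g^{d-k}\kappa_k(G)}{(s-k)(d-s)}.
\end{equation}
The last expression shows that for each $\delta>0$ there is a constant $K_\delta$
such that
\begin{equation}\label{eq:decay}
  |P(s)|\le K_\delta\,(1+|s|)^{-2}
  \qquad\text{whenever }\dist(s,\{0,\dots,d\})\ge\delta.
\end{equation}

\section{Zeta functions and complex dimensions}\label{sec:zeta}

The definitions in this section are those of \cite[Section~3]{LPW} and
\cite[Section~5.3]{LvF}.

\begin{defn}[Scaling zeta function, screen and window]
The \emph{scaling zeta function} is $\zL(s):=\sum_{j\ge1}\ell_j^s$ for $\Re s>D$,
where $D$ is the abscissa of convergence. A \emph{screen} is a curve
$\{S(t)+\ii t:t\in\bR\}$, directed upwards and also denoted by $S$, where
$S:\bR\to(-\infty,D]$ is bounded and Lipschitz. Its \emph{window} is
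$W:=\{s:\Re s\ge S(\Im s)\}$. We require that $\zL$ continue meromorphically to a
neighborhood of $W$, with no pole on $S$.
\end{defn}

\begin{defn}[Languidity]\label{def:languid}
Let $T_{-n}<0<T_n$ $(n\ge1)$ be numbers with $T_{\pm n}\to\pm\infty$ and
$T_n/|T_{-n}|\to1$. We call $\zL$ \emph{languid of order $\gamma$} for the screen
$S$ if, for some such sequence and some $c>0$,
\begin{align}
  |\zL(\sigma+\ii T_{\pm n})|&\le c\,(1+|T_{\pm n}|)^\gamma
    &&\text{for } n\ge1,\ \sigma\ge S(T_{\pm n}),\tag{L1}\label{L1}\\
  |\zL(S(t)+\ii t)|&\le c\,|t|^\gamma
    &&\text{for } |t|\ge1.\tag{L2}\label{L2}
\end{align}
We call $\zL$ \emph{strongly languid of order $\gamma$ with constant $A>0$} if
there are screens $S_m$, with a common Lipschitz constant and with
$\sup S_m\to-\infty$, such that \eqref{L1} holds for every $S_m$ (with the same
$c$ and $T_{\pm n}$) and
\begin{equation}
  |\zL(S_m(t)+\ii t)|\le c\,A^{|S_m(t)|}(1+|t|)^\gamma
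  \qquad\text{for } t\in\bR,\ m\ge1.\tag{L2$'$}\label{L2s}
\end{equation}
\end{defn}

\begin{defn}[Tubular zeta function]
For fixed $\eps>0$ and $\Re s>D$, set $\zT(\eps,s):=\sum_{j\ge1}z_j(s)$, where
\begin{equation}\label{eq:zj}
  z_j(s):=\eps^{d-s}\ell_j^s\left(\sum_{k=0}^d\frac{g^{s-k}}{s-k}\,
  \kappa_k(G,\eps/\ell_j)-\frac{g^{s-d}}{s-d}\,\lambda_d(G)\right).
\end{equation}
\end{defn}

Throughout, we write $u:=\eps/g$, so that $G^j$ is large exactly when $\ell_j>u$.
For a small tile we have $\kappa_k(G,\eps/\ell_j)=\kappa_k(G)$, and hence
\begin{equation}\label{eq:small}
  z_j(s)=\ell_j^s\,u^{d-s}P(s)\qquad\text{if }\ell_j\le u.
\end{equation}
Thus, apart from finitely many terms, the series for $\zT$ is the same as the
series for
\begin{equation}\label{eq:F}
  F(s):=u^{d-s}\zL(s)P(s)
  =\frac{\eps^{d-s}\zL(s)}{d-s}\sum_{k=0}^{d-1}\frac{g^{s-k}}{s-k}\,
  (d-k)\kappa_k(G),
\end{equation}
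the \emph{tail zeta function} of \cite{LPW}. It follows that $\zT(\eps,\cdot)$
continues meromorphically wherever $\zL$ does, and that its poles lie in the set
of \emph{complex dimensions}
\[
  \sD_\sT:=\{\text{poles of }\zL\}\cup\{0,1,\dots,d\}.
\]
For $X\subseteq\bC$ we write $\sD_\sT(X):=\sD_\sT\cap X$.

\section{Pointwise tube formulas for fractal sprays}\label{sec:formula}

\begin{theorem}[Lapidus, Pearse and Winter]\label{thm:main}
Let $\sT$ be a fractal spray in $\bR^d$ with generator $G$, scaled by a string
$\sL$ with $D<d$. Choose any Steiner-like representation for $G$.

\emph{(i) Tube formula with error term.} Suppose that $\zL$ is languid of order
$\gamma<1$ for a screen $S$ with $S(0)<0$. Then, for every $\eps>0$,
\begin{equation}\label{eq:main}
  V(\sT,\eps)=\sum_{\omega\in\sD_\sT(W)}\res\bigl(\zT(\eps,s);\omega\bigr)
  +\lambda_d(G)\zL(d)+\sR(\eps),
\end{equation}
where
\begin{equation}\label{eq:R}
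  \sR(\eps)=\frac1{2\pi\ii}\int_S F(s)\,ds.
\end{equation}
The integral converges absolutely, and $\sR(\eps)=O(\eps^{d-\sup S})$ as
$\eps\to0^+$.

\emph{(ii) Tube formula without error term.} Suppose that $\zL$ is strongly
languid of order $\gamma<2$ with constant $A$. Then \eqref{eq:main} holds with
$W=\bC$ and $\sR(\eps)=0$ for all $0<\eps<\min\{g,A^{-1}g\}$.
\end{theorem}

\begin{remark}[The order of summation]\label{rem:order}
The sums are understood as in the proof in \cite{LPW}. In (i), one takes the
finite sum over the truncated window
\[
  W_n:=\{s\in W:T_{-n}<\Im s<T_n\}
\]
and lets $n\to\infty$. In (ii), one takes the finite sum over the truncated
window $W_{m,n}$ of $S_m$, and lets first $m\to\infty$ and then $n\to\infty$. The
existence of these limits is part of what we prove.
\end{remark}

The same argument yields \cite[Corollary~4.2]{LPW}.

\begin{cor}[The monophase case]\label{cor:mono}
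If $G$ is monophase, then $\zT(\eps,\cdot)=F$, and Theorem~\ref{thm:main}(i)
remains true when the condition $S(0)<0$ is replaced by
$S(0)\notin\{0,\dots,d\}$.
\end{cor}

Both statements are proved in Section~\ref{sec:proof}.

\section{Pointwise tube formulas for self-similar tilings}\label{sec:selfsim}

Let $r_1,\dots,r_N\in(0,1)$, with $N\ge2$ and $\sum_\nu r_\nu^d<1$. Call a spray
\emph{self-similar} if its string lists the products $r_{w_1}\cdots r_{w_p}$ over
all finite words $w_1\dots w_p$, including the empty word. Each generator of a
self-similar tiling in the sense of \cite[Section~5]{LPW} gives such a spray.
Summing a geometric series, we obtain $D<d$ and
\[
  \zL(s)=1/f(s),\qquad f(s):=1-\sum_{\nu=1}^N r_\nu^s .
\]

\begin{cor}[{\cite[Section~5.1]{LPW}}]
For a self-similar spray with an arbitrary generator, \eqref{eq:main} holds with
$W=\bC$ and $\sR(\eps)=0$ for all $0<\eps<g$.
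\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(ii), it suffices to check the known fact
\cite[Section~6.4]{LvF} that $\zL$ is strongly languid with $\gamma=0$ and $A=1$.
As $\Re s\to-\infty$, the terms of $f$ with the smallest ratio dominate. So
$|f|\ge1$ on some half-plane $\Re s\le\sigma_0<0$, and the screens
$S_m\equiv\sigma_0-m$ satisfy \eqref{L2s}.

Choose a line $\Im s=\tau>0$ containing no zero of $f$. Since $f(s)\to1$ as
$\Re s\to+\infty$, we have $|f|\ge2\eta$ on this line for some $\eta\in(0,1)$.
Dirichlet's theorem on simultaneous approximation provides positive numbers
$t_n\to\infty$ with $\sum_\nu r_\nu^{\sigma_0}|r_\nu^{\ii t_n}-1|\le\eta$. Then
$|f(s+\ii t_n)-f(s)|\le\eta$ for $\Re s\ge\sigma_0$. Hence $|f|\ge\eta$ on the
line $\Im s=\tau+t_n$, and also on its complex conjugate. This is \eqref{L1} with
$T_{\pm n}=\pm(\tau+t_n)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

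\subsection{A truncated tube formula}

Both parts of Theorem~\ref{thm:main} follow from one identity, which involves no
growth hypothesis. Fix a sequence $T_{\pm n}$ as in
Definition~\ref{def:languid}. We consider only those $n$ for which
\[
  \tau_n:=\min\{T_n,|T_{-n}|\}\ge d+1.
\]
Given a screen $S$, let $\Gamma_n$ be the path that starts at $d+\ii T_{-n}$, runs
horizontally to $S$, follows $S$ up to height $T_n$, and returns horizontally to
$d+\ii T_n$.

\begin{prop}\label{prop:trunc}
Let $D<d$ and $\eps>0$. If $S(0)<0$ and $\zL$ has no pole on $\Gamma_n$, then
\begin{equation}\label{eq:trunc}
  V(\sT,\eps)=\sum_{\omega\in\sD_\sT(W_n)}\res\bigl(\zT(\eps,s);\omega\bigr)
  +\lambda_d(G)\zL(d)+\frac1{2\pi\ii}\int_{\Gamma_n}F(s)\,ds+E_n,
\end{equation}
where $E_n$ does not depend on $S$, and $E_n=O(1/T_n)$ uniformly in $\eps$.
\end{prop}

\begin{proof}
Define
\[
  B(s):=\sum_{\ell_j>u}z_j(s),\qquad
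  H(s):=P(s)\sum_{\ell_j>u}\ell_j^su^{d-s},\qquad
  Z(s):=P(s)\sum_{\ell_j\le u}\ell_j^su^{d-s}.
\]
The first two sums are finite, so $B$ and $H$ are holomorphic outside
$\{0,\dots,d\}$. By \eqref{eq:small} and \eqref{eq:F},
\[
  \zT(\eps,\cdot)=B+Z\qquad\text{and}\qquad F=H+Z
\]
for $\Re s>D$. The second identity continues $Z$ to a neighborhood of $W$, and
both identities persist there.

\smallskip
\emph{The large tiles.} For a large tile, \eqref{eq:steiner} applies at
$\eps/\ell_j$. So \eqref{eq:zj} and \eqref{eq:scaling} give
\[
  \sum_{k=0}^d\res(z_j;k)
  =\sum_{k=0}^d\eps^{d-k}\ell_j^k\,\kappa_k(G,\eps/\ell_j)-\ell_j^d\lambda_d(G)
  =V(G^j,\eps)-\lambda_d(G^j).
\]
For a small tile, $V(G^j,\eps)-\lambda_d(G^j)=0$. Summing over $j$, we get
\begin{equation}\label{eq:large}
  \sum_{k=0}^d\res(B;k)=V(\sT,\eps)-\lambda_d(G)\zL(d).
\end{equation}

\smallskip
\emph{The small tiles.} Let $C_+$ and $C_-$ be the right and left semicircles
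that run from $d+\ii T_{-n}$ to $d+\ii T_n$. The closed curve $C_+-\Gamma_n$ is
simple and positively oriented. It lies in $W$, and the complex dimensions that
it encloses are those in $W_n$. These include $0,\dots,d$, because $S(0)<0$.

The paths $\Gamma_n$ and $C_-$ have the same endpoints, and both lie in the simply
connected domain $\bC\setminus[0,\infty)$, where $H$ is holomorphic. So
$\int_{\Gamma_n}H=\int_{C_-}H$ by Cauchy's theorem. The residue theorem now gives
\begin{equation}\label{eq:smalltiles}
  2\pi\ii\sum_{\omega\in\sD_\sT(W_n)}\res(Z;\omega)
  =\int_{C_+}Z-\int_{\Gamma_n}(F-H)
  =\int_{C_+}Z+\int_{C_-}H-\int_{\Gamma_n}F.
\end{equation}
Dividing by $2\pi\ii$ and adding \eqref{eq:large}, we obtain \eqref{eq:trunc} with
\[
  E_n:=-\frac1{2\pi\ii}\left(\int_{C_+}Z+\int_{C_-}H\right).
\]

\smallskip
\emph{The two semicircles.} We have
$|\ell_j^su^{d-s}|=\ell_j^d\,(\ell_j/u)^{\Re s-d}$. This is at most $\ell_j^d$ for
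a small tile if $\Re s\ge d$, and for a large tile if $\Re s\le d$. Hence
$|Z|\le\zL(d)|P|$ on $C_+$ and $|H|\le\zL(d)|P|$ on $C_-$. The semicircles have
total length $\pi(T_n+|T_{-n}|)$, and $|s-d|\ge\tau_n$ on them. By
\eqref{eq:decay},
\[
  |E_n|\le\frac{K_1\zL(d)\,(T_n+|T_{-n}|)}{2\,(1+\tau_n-d)^2}=O(1/T_n).\qedhere
\]
\end{proof}

\subsection{Proof of the tube formula, Theorem~\ref{thm:main}}

In both cases, \eqref{L1} excludes poles on the horizontal parts of $\Gamma_n$, so
Proposition~\ref{prop:trunc} applies. On these parts, \eqref{L1} and
\eqref{eq:decay} give
\begin{equation}\label{eq:horizontal}
  |F(\sigma+\ii T_{\pm n})|\le cK_1\,(1+|T_{\pm n}|)^{\gamma-2}\,u^{d-\sigma}.
\end{equation}

\subsubsection{The languid case}
The horizontal parts lie in the fixed strip $\inf S\le\sigma\le d$, so their
integrals tend to zero by \eqref{eq:horizontal}. The screen contains no pole of
$\zL$ and has positive distance from $\{0,\dots,d\}$. Thus \eqref{L2} and
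\eqref{eq:decay} show that $|\zL P|=O\bigl((1+|t|)^{\gamma-2}\bigr)$ along all of
$S$. Since $\gamma<1$ and $S$ is Lipschitz,
\[
  M:=\int_S|\zL(s)P(s)|\,|ds|<\infty.
\]
The factor $u^{d-s}$ is bounded on $S$, so the integral \eqref{eq:R} converges
absolutely. Letting $n\to\infty$ in \eqref{eq:trunc} now proves \eqref{eq:main}.
Finally, if $u\le1$, then $|u^{d-s}|\le u^{d-\sup S}$ on $S$, and so
$|\sR(\eps)|\le\frac{M}{2\pi}(\eps/g)^{d-\sup S}$.

\subsubsection{The strongly languid case}
Here $u<1$ and $uA<1$. Discarding finitely many screens, we may assume that
$\sup S_m\le-1$. Fix $n$, use the screen $S_m$ in \eqref{eq:trunc}, and let
$m\to\infty$. The part of $\Gamma_n$ on $S_m$ has length bounded in $m$. On that
part, \eqref{L2s} and \eqref{eq:decay} give
\[
  |F(s)|\le cK_1\,u^d\,(uA)^{|\sup S_m|}\,(1+|t|)^{\gamma-2},
\]
so its integral tends to zero. The bound \eqref{eq:horizontal} is integrable over
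$-\infty<\sigma\le d$. Hence the two horizontal integrals converge, to limits of
modulus at most $cK_1(1+|T_{\pm n}|)^{\gamma-2}/\log(1/u)$. Since $E_n$ does not
depend on $m$, the sum of residues converges as well, and
\begin{equation}\label{eq:rate}
\begin{split}
  V(\sT,\eps)={}&\lim_{m\to\infty}\sum_{\omega\in\sD_\sT(W_{m,n})}
  \res\bigl(\zT(\eps,s);\omega\bigr)+\lambda_d(G)\zL(d)\\
  &+O\left(\frac1{T_n}+\frac{T_n^{\gamma-2}}{\log(g/\eps)}\right).
\end{split}
\end{equation}
Since $\gamma<2$, letting $n\to\infty$ completes the proof. \qed

\subsection{Proof of the monophase case, Corollary~\ref{cor:mono}}

If $G$ is monophase, the formula in \eqref{eq:small} holds for every $j$. So $B=H$
and $\zT(\eps,\cdot)=F$.

Let $I$ be the set of $k\in\{0,\dots,d\}$ with $k<S(0)$. Two things change in the
proof of Proposition~\ref{prop:trunc}. First, the points of $I$ are not in $W_n$,
so the terms $\res(B;k)$ with $k\in I$ are missing from the sum in
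\eqref{eq:trunc}. Second, the closed curve $\Gamma_n-C_-$ meets $[0,\infty)$ at
most once, going upwards at $S(0)$. It therefore winds once around each point of
$I$ and not around the other points of $\{0,\dots,d\}$. This adds
$2\pi\ii\sum_{k\in I}\res(H;k)$ to the right side of \eqref{eq:smalltiles}.

Altogether, the right side of \eqref{eq:trunc} gains the term
$\sum_{k\in I}\res(B-H;k)$, which is zero. The proof of the languid case used
$S(0)<0$ in no other way, except to keep $S$ away from $\{0,\dots,d\}$. \qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Relation to previous proofs}\label{sec:relation}

The cut at $\ell_jg=\eps$, the function $F$ and its quadratic factor
\eqref{eq:P} all appear in \cite{LPW}, where $B-H$ is the head zeta function. Our
estimates on the screen and on the horizontal segments are the usual ones from
\cite{LvF,LPW}. The treatment of $Z$ and $H$ on opposite semicircles is Newman's
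\cite{New}; the decay of $P$ makes his auxiliary kernel unnecessary. For a single
exponential, closing the contour to the right or to the left is also the textbook
way to evaluate Perron's integral.

The simplification comes from applying this device once, to the whole series, and
combining it with \eqref{eq:large}. The proof in \cite[Section~7.1]{LPW} passes
through the following steps, none of which is needed here:
\begin{enumerate}
\item dividing the volume into a head and a tail, and matching each with a part of
  the zeta function;
\item writing each term of the tail with Heaviside functions, including a check of
  the case where $\eps$ equals an inradius, and invoking a truncated Perron
  formula;
\item justifying the interchange of the sum over the tiles with an integral over a
  line $\Re s=c$, where $\max\{D,d-1\}<c<d$;
\item restoring separately the residue at $s=d$, which lies beyond that line.
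\end{enumerate}
Compared with \cite{DKOU1,DKOU2,LRZ}, we need no Mellin inversion theorem, and
hence no information on the continuity, variation or growth of $V(\sT,\cdot)$. All
the integrals in Proposition~\ref{prop:trunc} are over compact paths.

\subsection{Rate of convergence}

The proof also shows how fast the sum over the complex dimensions converges. In
the strongly languid case the rate is given by \eqref{eq:rate}, where the implied
constant does not depend on $\eps$. In the languid case, $|u^{d-s}|\le1$ on $S$
and on $\Gamma_n$ whenever $\eps\le g$. So replacing $W$ by $W_n$ in the sum in
\eqref{eq:main} causes an error $O(T_n^{-1}+T_n^{\gamma-1})$, uniformly for
$0<\eps\le g$.

\end{document}
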